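\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\G}{\mathcal{G}_\infty}
\newcommand{\Li}{\mathcal{L}_\infty}
\newcommand{\Ai}{\mathcal{A}_\infty}
\newcommand{\Bi}{\mathcal{B}_\infty}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bi}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ds}{s^{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\newcommand{\Def}{\underline{\mathrm{Def}}}
\newcommand{\Del}{\underline{\mathrm{Del}}}
\newenvironment{pf}{\par\noindent\textbf{Proof:} }{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title[$\G$-structures of a morphism and its diagram algebra]
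{A direct comparison of the $\G$-structures of a morphism and of its diagram algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Borisov's theorem that deformations of a morphism of dg
associative algebras are governed by a $\G$-algebra, quasi-isomorphic to that of the
diagram algebra. The underlying $\Bi$-structure comes from one product formula. The
comparison consists of two projections, whose kernels are acyclic by inspection and by
the bar resolution. The original statement needs a correction in arity zero, and both a
unital and a non-unital corrected form are proved.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $f:A\to B$ be a morphism of dg associative algebras over a field $\K$ of
characteristic zero. When $A$, $B$ and $f$ all vary, the relevant complex is that of
Gerstenhaber and Schack \cite{GS1},
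$$C(f)=C(B,B)\oplus C(A,A)\oplus\ds C(A,B).$$
Borisov gave it an $\Li$-structure in \cite{Bor1}. In \cite{Bor2} he made a larger,
quasi-isomorphic complex into a $\Bi$-algebra, and hence a $\G$-algebra. He showed that
its Lie part governs deformations of $f$, and compared it with the Hochschild complex of
the diagram algebra
$D=\left(\begin{smallmatrix}A&0\\B&B\end{smallmatrix}\right)$. Our aim is a simpler proof
of these results. Later constructions, such as \cite{FMY} and \cite{Haw}, treat the
$\Li$-structure and the Gerstenhaber structure on cohomology. We know of no other proof of
the comparison of $\Bi$-algebras.

In \cite{Bor2} the $\Bi$-algebra is built by two successive extensions, with the
identities checked component by component. The comparison replaces $f$ by an injective
morphism and passes to a subalgebra. It then uses the comparison theorem of \cite{GS2} and
the homotopy invariance of the Hochschild $\Bi$-algebra. We make two changes.

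First, we treat a $\Bi$-structure as a multiplication of points with values in
coalgebras. The extension becomes a single formula, whose associativity takes one line.
Expanding around $f$ instead of $0$ removes the need for completions.

Second, we shift the corner of $D$ by one degree. The diagonal map $a\mapsto a+f(a)$ and
the unit in the corner then form an $\Ai$-morphism $\sigma$ with a constant term. It is
the familiar embedding of $A$ into the mapping path algebra of $f$. The construction that
gives the $\Bi$-algebra of $f$ also gives one for $\sigma$, and the latter projects onto
both algebras that we want to compare. This works directly for every $f$, and uses neither
of the two theorems just mentioned.

The comparison requires care in arity zero. Theorem 2 of \cite{Bor2}, read literally,
fails for $\id:\K\to\K$, because cochains of arity zero are omitted on the side of $f$
(see subsection \ref{Diagram}). One can restore them, and then for unital $f$ we obtain
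the full Hochschild complex of $D$. Or one can keep Borisov's algebra as it is, and then
for arbitrary $f$ we obtain the cochains that respect the matrix form of $D$ and the unit
in its corner. One argument proves both statements.

The idea of extending by a cobar construction is Borisov's. The $\Bi$-structure on
cochains and its deformation by the multiplication come from \cite{GJ}, \cite{GV}.
Comparing Hochschild complexes by projections from a triangular object is Keller's method
\cite{Kel}. Dolgushev and Willwacher \cite{DW} use the deformation complex of a
quasi-isomorphism in a similar way for $\Li$-algebras. Our map $\ev$ is a shuffle map of
the kind used in \cite{GS2}. The proof of theorem \ref{Deformations} combines a
subalgebra from \cite{Bor2} with Hinich's argument for a single algebra \cite{Hin1}.

Section \ref{Extensions} contains the general construction. Subsection \ref{Structure}
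applies it to $f$. Subsection \ref{Lie} identifies the Lie structure, and shows in
addition that the $\Li$-structure of \cite{Bor1} itself extends to a $\G$-structure.
Subsection \ref{Diagram}, which does not depend on subsection \ref{Lie}, proves the
comparison.

\medskip\noindent\textbf{Notation.}
Differentials have degree $1$, the suspension $s$ has degree $-1$, and the Koszul sign
rule is in force. An element in an exponent stands for its degree. We write
$T^cV=\bigoplus_{n\geq0}V^{\otimes n}$ for the tensor coalgebra, with counit $\eps$ and
empty word $\one$. Coalgebras are coaugmented and conilpotent. The structure of a dg
algebra $A$ is encoded by the cochain $m_A(sa)=-s\,da$, $m_A(sa,sa')=(-1)^as(aa')$. We
work in either of two settings.
\begin{itemize}
\item[(U)] $A$, $B$ and $f$ are unital, and $C(A,B)=\Hom(T^c(sA),sB)$.
\item[(N)] No units are assumed, and $C(A,B)\subset\Hom(T^c(sA),sB)$ consists of the
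cochains vanishing on $\one$. This is the setting of \cite{Bor1}, \cite{Bor2}.
\end{itemize}
We put $\g=C(A,A)$, $\h=C(B,B)$, $\Psi=C(A,B)$, and regard $f$ as an element of $\Psi$.

\section{$\Bi$-algebras and their extensions}\label{Extensions}
\subsection{Deformations and extensions}
A \underline{$\Bi$-structure} on $V$ (on $\ds V$, in the convention of \cite{Bor2}) is a
product with unit $\one$ and a differential $d$ that make $T^cV$ a dg bialgebra. The
primitive elements form a dg Lie algebra $V$. All our morphisms of $\Bi$-algebras are
strict, that is, induced by linear maps $V\to V'$.

Let $\omega\in V$ have degree $1$. It is odd and primitive, so $\omega^2\in V$. The
operator $d+[\omega,-]$ is a derivation and a coderivation, with square
$[d\omega+\omega^2,-]$. If $d\omega+\omega^2=0$, it therefore defines a new
$\Bi$-structure, the \underline{deformation by $\omega$}.

A \underline{point} of $V$ over a coalgebra $X$ is a coalgebra morphism $X\to T^cV$, or
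equivalently a linear map $X\to V$ of degree $0$ that vanishes on $\one$. By the Yoneda
lemma, a coalgebra morphism $T^cV\otimes T^cV'\to T^cV''$ is the same as a natural rule
that sends points of $V$ over $X$ and of $V'$ over $X'$ to a point of $V''$ over
$X\otimes X'$. So products and actions can be defined, and their axioms checked, on
points.

\begin{lemma}\label{Extension}
Let $V$ be a $\Bi$-algebra with $d=0$, and put $H=T^cV$. Let $\Gamma$ be an associative
algebra in the tensor category of dg $H$-bimodules. Then $V\oplus\Gamma$ is a
$\Bi$-algebra, with differential induced letter by letter from $\Gamma$. The projection
$\bi$ of its product to $V\oplus\Gamma$ is that of $H$ on $H\otimes H$, is given by
\begin{equation}\label{Components}
\bi(v;\gamma')=v\cdot\gamma',\quad \bi(\gamma;w)=\gamma\cdot w,\quad
\bi(\gamma,v;w,\gamma')=(-1)^{vw}(\gamma\cdot w)(v\cdot\gamma')
\end{equation}
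for $v,w\in H$ and $\gamma,\gamma'\in\Gamma$, and is zero on other pairs of words.
\end{lemma}
\begin{pf}
Adjoin a unit to $\Gamma$, with $H$ acting on it through $\eps$. Write a point of
$V\oplus\Gamma$ over $X$ as $(x,u)$, where $x:X\to H$ is a coalgebra morphism and
$u:X\to\K\oplus\Gamma$ is the sum of $\eps$ and a point of $\Gamma$. Define
$$(x,u)(x',u')=\big(xx',\ (u\cdot x')*(x\cdot u')\big),$$
where $*$ is convolution of maps $X\otimes X'\to\K\oplus\Gamma$. The two actions commute,
and the action of a coalgebra morphism distributes over convolution. Hence both
bracketings of a triple product equal
$$\big(xx'x'',\ (u\cdot x'x'')*(x\cdot u'\cdot x'')*(xx'\cdot u'')\big).$$
The unique point over $\K$ is a unit. So $T^c(V\oplus\Gamma)$ is a bialgebra. Multiplying
two copies of the universal point gives the stated $\bi$. It is composed of chain maps,
so the product is a chain map.
\end{pf}

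\subsection{Extension by a cobar construction}
\begin{definition}
A \underline{datum} $(V,Y,m)$ consists of a $\Bi$-algebra $V$ with $d=0$, a graded space
$Y$, a $T^cV$-bimodule structure on $T^cY$ whose two action maps are coalgebra morphisms,
and an element $m\in V$ of degree $1$, such that $m^2=0$ in $T^cV$ and
$m\cdot\one=\one\cdot m$ in $T^cY$. A morphism of data is a pair of linear maps
$V\to V'$, $Y\to Y'$ preserving this structure.
\end{definition}

The word $\one\in T^cY$ need not be invariant. For $v\in V$ the elements $v\cdot\one$ and
$\one\cdot v$ are primitive, so they lie in $Y$. The coderivation
$\partial c=m\cdot c-(-1)^cc\cdot m$ of $T^cY$ kills $\one$, so it preserves $Y$.

Form the unreduced cobar construction of $T^cY$,
$$\widetilde\Gamma=\bigoplus_{p>0}(\ds T^cY)^{\otimes p},\qquad
\delta(\ds c)=-\sum(-1)^{c'}\ds c'\otimes\ds c'',\qquad\Delta c=\sum c'\otimes c''.$$
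The coproduct $\Delta$ is a map of $T^cV$-bimodules, so $\widetilde\Gamma$ is an algebra
in dg $T^cV$-bimodules. The sign rule gives $v\cdot\ds c=(-1)^v\ds(v\cdot c)$ and
$\ds c\cdot v=\ds(c\cdot v)$. By lemma \ref{Extension}, $V\oplus\widetilde\Gamma$ is a
$\Bi$-algebra. Put
$$t=\ds\one,\qquad\omega=m+t,\qquad\Gamma_p=(\ds\ker\eps)^{\otimes p},\qquad
\Gamma=\bigoplus_{p>0}\Gamma_p.$$
We can deform by $\omega$, because
$$d\omega+\omega^2=(\delta t+t\otimes t)+m^2+\ds(\one\cdot m-m\cdot\one)=0.$$

\begin{lemma}\label{Small}
The subspace $\B(V,Y)=V\oplus\Gamma$ is a $\Bi$-subalgebra of the deformation by
$\omega$, functorial in the datum. It contains $V\oplus\ds Y$ as a subcomplex, with
\begin{equation}\label{Cone}
d(v+\ds y)=[m,v]+\ds(\one\cdot v-v\cdot\one-\partial y),
\end{equation}
and the inclusion of this subcomplex is a quasi-isomorphism.
\end{lemma}
We call $V\oplus\ds Y$ the \underline{small complex} of the datum.
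\begin{pf}
Since $\Gamma$ is a subalgebra and a sub-bimodule, $T^c(V\oplus\Gamma)$ is closed under
the product and under $[m,-]$. Consider the components of the coderivation
$\delta+[t,-]$. On a single letter $\gamma\in\Gamma$ we get the reduced cobar
differential $\bar\delta\gamma\in\Gamma$, because $[t,-]$ cancels the terms of $\delta$
that contain $t$. By (\ref{Components}), the other components are signed sums of
$t\cdot v$, $v\cdot t$, $(t\cdot v)\otimes\gamma$ and $\gamma\otimes(v\cdot t)$, with $v$
a non-empty word in $V$. These lie in $\Gamma$, as
$\eps(\one\cdot v)=\eps(v\cdot\one)=0$. This proves the first claim.

The differential of the underlying complex sends $\gamma$ to
$\bar\delta\gamma+m\cdot\gamma-(-1)^\gamma\gamma\cdot m$, and $v\in V$ to
$[m,v]+t\cdot v-(-1)^vv\cdot t$. This gives (\ref{Cone}).

On the quotient $\Gamma/\ds Y$ the term $\bar\delta$ raises $p$ by one, and the other
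terms preserve $p$. There $\bar\delta$ has the usual contraction
$$\ds y\otimes\ds c\otimes\cdots\ \longmapsto\ -(-1)^y\,\ds(y\otimes c)\otimes\cdots
\qquad(y\in Y),$$
which is zero if the first factor has more than one letter. So the component of a cocycle
with the largest $p$ is a $\bar\delta$-boundary, and can be removed by subtracting a
coboundary. By induction on $p$ the quotient is acyclic.
\end{pf}

\subsection{Composition of cochains}\label{Composition}
Put $S(W,W')=\Hom(T^cW,W')$. Given linear maps $\phi:X\to S(W',W'')$ and
$\psi:X'\to S(W,W')$ of degree $0$ on coalgebras, define their composite on $X\otimes X'$
by
$$(\phi\circ\psi)(a\otimes b)=\sum_{n\geq0}
\phi(a)\big(\psi(b_{(1)})\otimes\dots\otimes\psi(b_{(n)})\big).$$
Here $b_{(1)}\otimes\dots\otimes b_{(n)}$ is the iterated coproduct, equal to $\eps(b)$
for $n=0$, and the $n$ cochains are applied to consecutive subwords in all possible ways.
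For $X=X'=\K$ this is composition of $\Ai$-morphisms. Composition is associative whenever
the sums are finite on each word, since both bracketings are the same sum over trees with
three levels.

Given a subspace $Y\subset S(W,W')$ and a \underline{base point} $\sigma\in S(W,W')$ of
degree $0$, we identify a point $y$ of $Y$ with the map $\sigma\eps+y$. If
$\sigma(\one)=0$, conilpotence makes the sums finite when such a map is substituted into
a cochain. With base point $\id$, composition is the standard $\Bi$-product on $S(W,W)$,
whose components are the braces $c\{c_1,\dots,c_n\}$ \cite{GJ}. The deformation of $\g$
by $m_A$ is the Hochschild $\Bi$-algebra of $A$ \cite{GV}.

Now let $P\subset S(W,W)$ be closed under braces, and let $m_W\in P$ have degree $1$,
with $m_W\{m_W\}=0$. Let $Y\subset S(sA,W)$ have base point $\sigma$. Suppose that its
points are stable under composition with points of $P$ on the left and with points of
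$\g$ on the right. By associativity these are commuting actions of $P\times\g$ on $T^cY$,
through the first and the second factor respectively. For $v=(c,\alpha)$ we have
$$v\cdot\one=c\circ\sigma:=\sum_{n\geq0}c(\sigma^{\otimes n}),\qquad
\one\cdot v=\sigma\{\alpha\}.$$
Therefore $(P\times\g,Y,(m_W,m_A))$ is a datum as soon as
\begin{equation}\label{Morphism}
m_W\circ\sigma=\sigma\{m_A\}.
\end{equation}

\section{Deformations of a morphism}
\subsection{The $\G$-structure}\label{Structure}
Take $W=sB$, $P=\h$, $Y=\Psi$ and $\sigma=f$. Equation (\ref{Morphism}) says that $f$ is
a morphism of dg algebras. We define
$$\B(f)=\B(\h\times\g,\Psi).$$
Here $\partial$ is the Hochschild differential of $\Psi$, so by (\ref{Cone}) the small
complex is $C(f)$.

As in \cite{Bor2}, we use Tamarkin's theorem (\cite{TT} section 3, \cite{Hin2} sections 6
and 7): \emph{after a Drinfeld associator is chosen, the underlying complex of a
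$\Bi$-algebra has a $\G$-structure, natural for strict morphisms, whose $\Li$-part is the
underlying dg Lie algebra.} With lemma \ref{Small} this gives the following.

\begin{theorem}\label{Existence}
In both settings $\B(f)$ is a $\Bi$-algebra, hence a $\G$-algebra, and the inclusion
$C(f)\subset\B(f)$ is a quasi-isomorphism of complexes.
\end{theorem}

In setting (N), the algebra $\Bi(f)$ of \cite{Bor2} is the completion of $\B(f)$. Indeed,
Borisov uses the base point $0$ and the differential $\bar\delta$, completes each
$\Gamma_p$, and deforms by $m+\gamma_0$, where $\gamma_0=\sum_{n>0}\ds f^{\otimes n}$.
(We take the completion with respect to total arity, so that all of $\h$ acts on it. His
signs differ from ours by $\ds c\mapsto(-1)^c\ds c$.) Put
$e=\sum_{n\geq0}f^{\otimes n}$. The change of base point $y\mapsto f\eps+y$ is the
automorphism
$$\psi_1\otimes\dots\otimes\psi_n\ \longmapsto\
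e\otimes\psi_1\otimes e\otimes\dots\otimes\psi_n\otimes e$$
of the completed coalgebra. It takes our actions to his, and $m+t$ to $m+t+\gamma_0$. For
the base point $0$ the element $t$ is invariant, so deforming by it only turns $\delta$
into $\bar\delta$. This proves the assertion.

The contraction in lemma \ref{Small} preserves arity, so that lemma also holds after
completion. Thus $\B(f)\subset\Bi(f)$ is a quasi-isomorphism of $\Bi$-algebras, and the
results below apply to Borisov's algebra as well.

\subsection{Lie structure and the deformation groupoid}\label{Lie}
In this subsection we work in setting (N). Let $\mathfrak n$ be a nilpotent graded
commutative algebra, and let $\xi=\beta+\alpha+\ds y\in\mathfrak n\otimes C(f)$ have
degree $1$. Put $a=m_A+\alpha$, $b=m_B+\beta$ and $\phi=f+y$. The $\Li$-structure of
\cite{Bor1} on $C(f)$ is determined by its Maurer--Cartan expression
$$\kappa(\xi)=b\{b\}+a\{a\}+\ds z,\qquad z=\phi\{a\}-b\circ\phi.$$
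This vanishes exactly when $a$, $b$ are $\Ai$-structures and $\phi$ is an $\Ai$-morphism
between them. An $\Li$-morphism is a map of such elements $\xi$, natural in
$\mathfrak n$, that intertwines the Maurer--Cartan expressions regarded as vector fields.

\begin{proposition}
The inclusion $C(f)\subset\B(f)$ extends to an $\Li$-quasi-isomorphism. Moreover, the
$\Li$-structure on $C(f)$ extends to a $\G$-structure, quasi-isomorphic to that of
$\B(f)$.
\end{proposition}
\begin{pf}
The element $G=\sum_{n\geq0}y^{\otimes n}$ is group-like. Put
$J(\xi)=\beta+\alpha+\ds(G-\one)$, so that $\omega+J(\xi)=b+a+\ds G$. As
$\delta(\ds G)=-\ds G\otimes\ds G$, the Maurer--Cartan expression of $J(\xi)$ is
$$b\{b\}+a\{a\}+\ds(G\cdot a-b\cdot G).$$
Here $G\cdot a-b\cdot G$ is the value of a coderivation on $G$, and its projection to
$\Psi$ is $z$. So it equals $G\otimes z\otimes G$. The expression is thus the derivative
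of $J$ along $\kappa(\xi)$, and $J$ is an $\Li$-morphism.

Homotopy transfer (\cite{LV} section 10.3) gives a $\G$-structure on $C(f)$ and a
$\G$-quasi-isomorphism $r:\B(f)\to C(f)$ whose linear part is a retraction. Then $rJ$ is
an isomorphism between the two $\Li$-structures on $C(f)$, with linear part $\id$. Extend
it by zero components to an automorphism of the cofree Gerstenhaber coalgebra, and pull
the transferred structure back along this automorphism.
\end{pf}

Let $R$ be a non-positively graded local dg Artin algebra with maximal ideal
$\mathfrak m_R$. Let $\Omega_n$ be the algebra of polynomial forms on the $n$-simplex. We
use the description of the simplicial groupoid $\Def(f)(R)$ given in \cite{Bor2}. One
replaces $f$ by a quasi-isomorphic injective morphism and takes its cobar-bar
construction $F_A\subset F_B$; the choice does not matter (\cite{Bor1} section 1). The
objects are cofibrations between cofibrant dg $R$-algebras that reduce to
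$F_A\subset F_B$. The $n$-simplices of the mapping spaces are the morphisms of
$\Omega_n$-linear extensions that reduce to the identity.

For a dg Lie algebra $L$, the objects of the simplicial Deligne groupoid $\Del(L)(R)$ are
the Maurer--Cartan elements of $\mathfrak m_R\otimes L$. The $n$-simplices between them
are the gauge transformations in $\exp(\Omega_n\otimes\mathfrak m_R\otimes L)^0$.
Quasi-isomorphisms of dg Lie algebras induce weak equivalences of these groupoids
(\cite{Hin1} corollary 3.3.2).

\begin{theorem}\label{Deformations}
If $A$ and $B$ are non-positively graded, then $\Del(\B(f))(R)$ and $\Def(f)(R)$ are
weakly equivalent, naturally in $R$.
\end{theorem}
\begin{pf}
\textbf{1. An injective replacement.} Let $\Lambda=\K\oplus\K\lambda$, with
$\lambda^2=0$ and $d\lambda=1$. Then $f$ is the composite of the injection
$i=(f,\id\otimes1):A\to B'=B\times(A\otimes\Lambda)$ and a surjective quasi-isomorphism
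$B'\to B$. The cochains on $B'$ that descend to $B$ are closed under braces, and form the
fiber product $E$ of $C(B',B')\to C(B',B)\leftarrow\h$. Both arrows are
quasi-isomorphisms and the first is onto. Hence both projections of $E$ are
quasi-isomorphisms, as is $C(A,B')\to\Psi$. By lemma \ref{Small}, so are
$$\B(i)\longleftarrow\B(E\times\g,C(A,B'))\longrightarrow\B(f).$$
We may therefore assume that $f$ is injective.

\textbf{2. Derivations.} Now the map $\h\oplus\g\to\Psi$ in (\ref{Cone}) is onto, so the
inclusion of its kernel $\mathfrak k$ into $\B(f)$ is a quasi-isomorphism. This kernel is
the dg Lie algebra of coderivations of the bar construction of $B$ that preserve the bar
construction of $A$. The cobar functor maps it to the dg Lie algebra $\mathfrak d$ of
derivations of $F_B$ that preserve $F_A$. The latter is the kernel of the surjection
$$\Der(F_B,F_B)\oplus\Der(F_A,F_A)\to\Der(F_A,F_B).$$
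Composition with $F_A\to A$ and $F_B\to B$ maps this surjection to $\h\oplus\g\to\Psi$.
It does so by quasi-isomorphisms, since $F_A$ and $F_B$ are cofibrant. The resulting
quasi-isomorphism $\mathfrak d\to\mathfrak k$ is left inverse to
$\mathfrak k\to\mathfrak d$. So we may replace $\B(f)$ by $\mathfrak d$.

\textbf{3. The groupoids.} Send a Maurer--Cartan element
$\zeta\in\mathfrak m_R\otimes\mathfrak d$ to $R\otimes F_A\subset R\otimes F_B$ with
differential $d+\zeta$. Everything is non-positively graded, so the differential of a
generator involves only generators of higher degree. Hence this is a cofibration of
cofibrant algebras, and we obtain a functor $\Del(\mathfrak d)(R)\to\Def(f)(R)$. It is
essentially surjective: given an object, lift the generators of $F_A$ and then the other
generators of $F_B$, and use flatness and the nilpotence of $\mathfrak m_R$.

A morphism that reduces to the identity is the exponential of a derivation. So the
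functor is bijective on the vertices of mapping spaces, and it remains to compare the
simplicial automorphism groups of each $\zeta$. Let $N_n$ be the complex of derivations
of the pair $F_A\subset F_B$ with coefficients in $\Omega_n\otimes\mathfrak m_R$, with
differential twisted by $\zeta$. Taking logarithms, we must show that
$Z^0(\Omega_\bullet\otimes N_0)\to Z^0(N_\bullet)$ is a weak equivalence.

Each simplicial vector space $\Omega^q_\bullet$ is contractible (see \cite{Hin1} lemma
3.1.1), and $\K\to\Omega_n$ is a chain homotopy equivalence. So both simplicial complexes
are contractible in each cochain degree, and have constant cohomology $H^j(N_0)$. For
either of them, the exact sequences relating cochains, cocycles and coboundaries give
$\pi_0Z^j=H^j(N_0)$ and $\pi_nZ^j=\pi_{n-1}Z^{j-1}$ for $n>0$. Thus
$\pi_nZ^0=H^{-n}(N_0)$ for both, compatibly with the map.
\end{pf}

\subsection{Comparison with the diagram algebra}\label{Diagram}
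Let $M=B$ in setting (U), and let $M=\K\oplus B$ be $B$ with a unit adjoined in setting
(N). Denote the unit of $M$ by $\theta$. Through $f$, $M$ is a $B$-$A$-bimodule, so
$A\oplus B\oplus M$ is an algebra of triangular matrices. It contains the
\underline{diagram algebra} $D=A\oplus B\oplus B$, and equals it in setting (U).

\begin{definition}
A \underline{matrix cochain} is a triple $(\alpha,\beta,\mu)$, where $\alpha\in\g$,
$\beta\in\h$ and
$$\mu:T^c(sB)\otimes sM\otimes T^c(sA)\to sB\subset sM,$$
extended by zero to all other words in $s(A\oplus B\oplus M)$. In setting (N) we also
require $\mu(s\theta)=0$.
\end{definition}

Matrix cochains are closed under braces and contain the structure cochain of the
triangular algebra. Deforming by it, we get a $\Bi$-algebra $C_\triangle(D)$.

In setting (U) this is the Hochschild complex of $D$ relative to the separable subalgebra
$\K\times\K$. Its inclusion into $C(D,D)$ is a quasi-isomorphism of $\Bi$-algebras, for
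the usual reason. The relative and the absolute bar resolutions of $D$ are both filtered
with quotients that are summands of free bimodules, so the map between them is a homotopy
equivalence.

\begin{theorem}\label{Comparison}
In both settings there are a $\Bi$-algebra $\mathcal E$ and surjective quasi-isomorphisms
of $\Bi$-algebras, hence of $\G$-algebras,
$$C_\triangle(D)\longleftarrow\mathcal E\longrightarrow\B(f).$$
In particular, in setting (U), $\B(f)$ is quasi-isomorphic to the full Hochschild complex
$C(D,D)$ as a $\Bi$-algebra and as a $\G$-algebra.
\end{theorem}
\begin{pf}
\textbf{1. Construction of $\mathcal E$.} Put $W=sA\oplus sB\oplus M$. In a matrix
cochain replace $sM$ by $M$, that is, replace $\mu$ by
$(u,x,w)\mapsto(-1)^{\mu+u}\ds\mu(u,sx,w)$. This only moves $s$ to the front by the sign
rule, so it preserves braces. It identifies the matrix cochains with a subspace
$P\subset S(W,W)$. The structure cochain becomes $m_W=(m_A,m_B,m_M)$, where
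\begin{equation}\label{Corner}
m_M(x)=dx,\qquad m_M(sb,x)=bx,\qquad m_M(x,sa)=-(-1)^xxf(a).
\end{equation}
Let $Y=\g\oplus\Psi\oplus\Theta\subset S(sA,W)$, where $\Theta=\ds\Psi$ consists of
cochains with values in $B\subset M$. Take the base point
$$\sigma(\one)=\theta,\qquad\sigma(sa)=sa+sf(a),$$
equal to zero on longer words. Elements of $P$ vanish on words with two letters from $M$,
so the sums in subsection \ref{Composition} remain finite. The points of $Y$ are stable
under both compositions. In setting (U) there is nothing to check. In setting (N) this
holds because $\mu$ has values in $B$ and $\mu(\theta)=0$. We have
$$\sigma\{\alpha\}=(\alpha,f\alpha,0),\qquad
(\alpha,\beta,\mu)\circ\sigma=(\alpha,\beta\circ f,\ev\mu),$$
$$(\ev\mu)(sa_1,\dots,sa_n)=\sum_{j=0}^n
\mu(sf(a_1),\dots,sf(a_j),\theta,sa_{j+1},\dots,sa_n).$$
By (\ref{Corner}), $\ev m_M=0$, so (\ref{Morphism}) holds. We put
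$\mathcal E=\B(P\times\g,Y)$.

The two arrows will come from surjective morphisms of data. By lemma \ref{Small} it is
enough to show that their kernels on the small complexes are acyclic.

\textbf{2. The left arrow.} Forgetting $\g$ and $Y$ gives
$\mathcal E\to\B(P,0)=C_\triangle(D)$. The kernel on the small complexes is, up to shift,
the cone of
$$\g\to Y,\qquad\alpha\mapsto(\alpha,f\alpha,0).$$
This map is injective, and the subcomplex $\Psi\oplus\Theta$ is a complement to its
image. The component $\Psi\to\Theta$ of $\partial$ is
$\psi\mapsto m_M(\psi,\theta)=\ds\psi$. So the complement is the cone of an isomorphism,
and is acyclic.

\textbf{3. The right arrow.} The projection $W\to sB$ intertwines $(\alpha,\beta,\mu)$
with $\beta$, and takes $\sigma$ to $f$. It therefore defines a morphism of data
$(P\times\g,Y)\to(\h\times\g,\Psi)$, and so a morphism $\mathcal E\to\B(f)$. The kernel
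on the small complexes is, up to shift, the cone of
$$(\alpha,0,\mu)\mapsto(\alpha,\ev\mu)\in\g\oplus\Theta.$$
This map induces the identity on the quotient complexes $\g$. It remains to show that
$\ev$ is a quasi-isomorphism from the complex of all $\mu$ to $\Theta$.

Filter both complexes by the number $q$ of arguments from $A$. The filtrations are
decreasing and complete, so we may pass to the associated graded complexes. Let $L$ be
the left $M$-module $\Hom((sA)^{\otimes q},B)$. The $q$-th piece of $\ev$ is the map
$$\Hom_M\big(M\otimes T^c(sB)\otimes M,\ L\big)\longrightarrow\Hom_M(M,L)=L$$
induced by $x\mapsto x\otimes\one\otimes\theta$. Here $M\otimes T^c(sB)\otimes M$ is the
bar resolution of $M$, unnormalized in setting (U) and normalized in setting (N). Its
standard contraction at the right end shows that $x\mapsto x\otimes\one\otimes\theta$ is
a homotopy equivalence of left $M$-modules. So the displayed map is a surjective
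quasi-isomorphism. In setting (N) the piece $q=0$ is instead the map from the kernel of
this surjection to $0$, which is then a quasi-isomorphism too.
\end{pf}

Finally, we explain why the conventions on the two sides have to be matched. Take
$f=\id:\K\to\K$ in setting (N). Then $\g$, $\h$ and $\Psi$ are acyclic, hence so is
Borisov's $\Bi(f)$. But $D$ is the algebra of triangular $2\times2$ matrices, which has
non-zero derivations and a non-zero center. So its Hochschild complex is not acyclic,
whether or not arity zero is included. Nor can units be dropped from the last assertion
of theorem \ref{Comparison}. If $A=B=\K$ with zero multiplication, then $C(f)$ has
dimension at most $3$ in each degree, while $HH^n(D,D)$ has dimension $3^{n+1}$.

\end{document}
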